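\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\ot{\otimes}
\def\g{\mathfrak{g}}
\def\C{\mathcal{C}}
\def\bw{\mathbf{w}}
\def\bz{\mathbf{z}}
\def\veps{\varepsilon}
\def\vphi{\varphi}
\def\et{\tilde{e}}
\def\ft{\tilde{f}}
\DeclareMathOperator{\wt}{wt}

\title{Optimal separation of colour degree of freedom\\
in soliton cellular automata of affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Takagi's decoding carrier splits a state of the coloured box-ball system
into a monochrome state and a conserved word.
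We prove that a state with $M$ balls is decoded by $M$ carriers, which is
optimal, and we determine which pairs of a monochrome state and a word occur.
The separation and both refinements are obtained for the automata on
Kirillov-Reshetikhin crystals of every affine type and every Dynkin node,
one end node of $A^{(2)}_{2n}$ excepted.
\end{abstract}

\section{Introduction}\label{sec:1}

The box-ball system of Takahashi and Satsuma \cite{TS} is a cellular
automaton whose states are made of solitons.
Its versions with balls of several colours \cite{TNS} are governed by
crystals of type $A$ \cite{FOY,HHIKTT}, and the same construction produces
automata from the Kirillov-Reshetikhin (KR) crystals $B^{k,s}$ of other
affine Lie algebras \cite{HKT1,LS}.
Takagi \cite{Ta} discovered that in type $A$ with $k=1$ the colours can be
taken out of the dynamics.
When a certain \emph{decoding carrier} is sent through a state sufficiently
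many times, a monochrome state remains and the colours taken off form a word.
The time evolution moves the former and fixes the latter.

That theorem does not say how many carriers are needed, which pairs of a
monochrome state and a word arise, or whether anything similar happens for
other algebras.
Later work went mainly through rigged configurations.
In type $A$ they were shown to linearize the dynamics, and the decoding
carriers were used to read off the rigged partitions one at a time
\cite[\S2.7]{KOSTY}, \cite[\S4.3]{Sa}.
The rigged configuration bijection was extended to the nonexceptional types
in \cite{OSS}. Liu and Scrimshaw \cite{LS} used it to describe solitons and
their scattering, in general subject to conjectures.
For highest weight states of type $A$, answers to the first two questions can
be extracted from this theory, where they amount to the adjustment of
riggings under the splitting of tensor factors \cite{KSS}.
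We know of no earlier answer for arbitrary states, and of no decoding theorem
outside type $A$.

In this paper we answer the three questions.
For every affine type and every node $k$ we define a decoding carrier, which
may be loaded with either the highest or the lowest colour.
In both cases $M$ carriers turn any state with $M$ balls into a
Takahashi-Satsuma state and a conserved word of length $M$, and no smaller
number works for all such states.
The only exclusion is the node $k=n$ of $A^{(2)}_{2n}$, where a box has three
monochrome states rather than two.
We describe the image of the separation by explicit inequalities between the
word and the soliton amplitudes.
This is done for the lowest colour in all types, and for the highest colour
in the simply-laced types, which include Takagi's setting.
We do not describe the image for the highest colour in the other types.
The rigged configuration bijection is used only for $sl_2$ and $sl_3$, so the
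exceptional types need no separate treatment.

As in \cite{Ta}, a system is \emph{basic} if all its boxes have capacity one,
and \emph{inhomogeneous} otherwise.
Section \ref{sec:2} states the result for the ordinary coloured system in
elementary terms.
Section \ref{sec:3} collects the facts on crystals that we quote.
In section \ref{sec:4} we study carriers running through empty boxes, and in
section \ref{sec:5} we attach monochrome words, called shadows, to elements of
a crystal.
The main theorem is stated and proved for basic systems in section
\ref{sec:6} and extended to inhomogeneous ones in section \ref{sec:7}.
The Appendices contain an example and the passage from the lowest colour to
the highest.

\section{The coloured system and its admissible words}\label{sec:2}

Let $n\ge3$. A state is a doubly infinite sequence of letters $1,\dots,n$,
almost all equal to $1$. The letter $1$ is an empty box and the others are
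balls.
The carrier of \cite{Ta} is a pair $(a,b)$ with $a<b$. At a box containing
$c$ it acts by
\begin{equation}\label{eq:rule}
(a,b)\ot c\ \longmapsto\
\begin{cases}
a\ot(c,b)&\text{if }c\le a,\\
b\ot(a,c)&\text{if }a<c\le b,\\
a\ot(b,c)&\text{if }b<c.
\end{cases}
\end{equation}
It enters from the left as $(1,2)$, changes the state $p$ into
$T_\natural(p)$, and leaves as some $(1,c)$, having taken off the letter $c$.

We also need the Kerov-Kirillov-Reshetikhin bijection for $sl_2$
(see \cite{KSS,KOSTY}).
A \emph{monochrome word} is a finite word in empty boxes and balls of one
kind. Empty boxes may be appended to it freely.
It is \emph{highest} if no initial segment has more balls than empty boxes.
Its \emph{rigged partition} is a multiset of rows $(j,r)$, with length $j$ and
rigging $r$, built by reading the word from the left.
Put $Q_j(\lambda)=\sum_i\min(j,\lambda_i)$.
If $t$ boxes have been read and the row lengths form the partition $\lambda$,
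a row $(j,r)$ is \emph{singular} when $r$ equals the vacancy number
$t-2Q_j(\lambda)$.
An empty box changes no row.
A ball lengthens a longest singular row by one, or creates a row of length one
if none is singular, and gives that row the rigging which makes it singular
again.
Riggings never exceed vacancy numbers. The following is standard.
\begin{itemize}
\item[(R1)] Highest monochrome words correspond bijectively to rigged
partitions with nonnegative riggings. Putting an empty box in front adds $1$
to every rigging.
\end{itemize}
The row lengths of a monochrome state $q$, cut far to the left, are the
amplitudes of its solitons. They form its \emph{soliton content} $\mu(q)$,
which is conserved in time.

Given $y\in\{2,\dots,n\}^M$, rename the letters $3,4,\dots,n,2$ as
$1,2,\dots,n-1$.
Replace the result by the highest weight element of its $sl_{n-1}$ crystal
component, which is the lattice word with the same recording tableau.
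Regard this word as a state with one colour fewer, make it monochrome by
$T_\natural$, and let $\mathcal R(y)$ be the rigged partition obtained.

\begin{theorem}\label{th:A}
If $p$ has $M$ balls, then $(T_\natural)^M(p)$ has no letter $\ge3$.
Let $y$ be the word of the $M$ letters taken off, the last one written first.
A monochrome state of content $\mu\vdash M$ and a word
$y\in\{2,\dots,n\}^M$ arise in this way from some $p$ if and only if
\[
r\ \ge\ \sum_i\max(\mu_i-j,0)\qquad\text{for every row $(j,r)$ of }\mathcal R(y).
\]
\end{theorem}

This is a special case of Theorem \ref{th:main}; see Example \ref{ex:A}.
The test is carried out for a particular word in Appendix \ref{app:a}.

\section{Crystals and their unfolding}\label{sec:3}

Let $\g$ be an affine Lie algebra with nodes $I=\{0\}\sqcup I_0$ in Kac's
numbering, $|I_0|\ge2$, and with Weyl group $W$.
Weights are regarded as weights of the finite-dimensional subalgebra $\g_0$,
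with fundamental weights $\varpi_i$, Weyl group $W_0$ and invariant form
$(\ ,\ )$.
For $K\subset I_0$ let $\partial K$ be the set of nodes of $I_0\setminus K$
adjacent to $K$.
We fix $k\in I_0$, with $k\ne n$ if $\g=A^{(2)}_{2n}$, and put
$J=I_0\setminus\{k\}$ and $\partial k=\partial\{k\}$.

On $b\ot b'$ the operator $\et_i$ acts on $b$ if $\vphi_i(b)\ge\veps_i(b')$,
and $\ft_i$ acts on $b$ if $\vphi_i(b)>\veps_i(b')$. Otherwise they act on
$b'$.
The reflections $S_i$ of the $i$-strings generate an action $x\mapsto S_x$ of
$W$. If all factors of a tensor product have $\veps_i=0$, or all have
$\vphi_i=0$, then $S_i$ acts factor by factor.
An element $b$ is \emph{extremal} if every $S_xb$ lies at an end of its
$i$-string for every $i\in I$.
It is \emph{$Z$-highest} if $\veps_i(b)=0$ for $i\in Z$.
We use the following properties of KR crystals.
\begin{itemize}
\item[(C1)] $B^{i,s}$ is finite, regular and simple. Thus it has a unique
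element $u^{i,s}$ of weight $s\varpi_i$, and the extremal elements form the
$W$-orbit of $u^{i,s}$. Its weights lie in
$s\varpi_i-\sum_{j\in I_0}\mathbb Z_{\ge0}\alpha_j$, with $\alpha_n/2$ in
place of $\alpha_n$ for $A^{(2)}_{2n}$.
\item[(C2)] For any two of them, $B\ot B'$ is isomorphic to $B'\ot B$.
\item[(C3)] The elements of $B^{k,s}$ with weight in
$s\varpi_k-\mathbb R\alpha_k$ are $\ft_k^mu^{k,s}$, $0\le m\le s$.
\end{itemize}
For $s=1$ these hold in all types: see \cite{K}, \cite[\S2.4]{NS} for (C1) and
(C2), and note that (C3) follows from (C1).
They hold for all $s$ in the nonexceptional types \cite{OS,FOS,O,LOS}.
In an exceptional type we allow $B^{k,s}$ with $s\ge2$ as a box or as the
carrier of a time evolution whenever it exists with these properties.
The decoding itself needs only the crystals $B^{i,1}$.
We write $u_i=u^{i,1}$.

By a \emph{product} we mean a finite tensor product of such crystals.
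It is again simple, hence connected \cite{AK}.
So there is exactly one isomorphism between two orderings of the same factors.
We denote it by $\simeq$.
By uniqueness, if $x\ot x_1\simeq x'\ot x_2$ with $x,x'$ in the same product,
then $x=x'$ and $x_1\simeq x_2$. The same holds for cancellation on the right.

The \emph{top element} $u$ of a product is the tensor product of the
$u^{i,s}$. The \emph{support} of $u$, or of the product, is the set of the
nodes $i$ that occur. The \emph{deficiency} of an element $b$ is
\[
\beta(b)=\wt u-\wt b=\sum_{i\in I_0}\beta_i(b)\alpha_i,\qquad \beta_i(b)\ge0 .
\]
It is additive in the factors, is preserved by $\simeq$, and vanishes only for
$b=u$. Clearly $\beta_i(b)=0$ implies $\veps_i(b)=0$.

\begin{lemma}\label{lem:supp}
Let $Z\subset I_0$ be disjoint from the support of a product containing $b$.
If $\beta_i(b)=0$ for $i\in\partial Z$, then $\beta_j(b)=0$ for $j\in Z$.
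\end{lemma}
\begin{proof}
Let $b'$ be the $Z$-highest element in the $Z$-component of $b$.
On $Z$ its weight is dominant and equals $-\sum_{j\in Z}\beta_j(b')\alpha_j$,
so this sum is zero. The component is then a single point, and $b=b'$.
\end{proof}

Each $\g$ can be unfolded to a simply-laced algebra $\hat\g$ as follows.
\[
\begin{array}{c|cccc}
\g& C^{(1)}_n,\ D^{(2)}_{n+1},\ A^{(2)}_{2n}& B^{(1)}_n,\ A^{(2)}_{2n-1}
& F^{(1)}_4,\ E^{(2)}_6& G^{(1)}_2,\ D^{(3)}_4\\ \hline
\hat\g& A^{(1)}_{2n-1}& D^{(1)}_{n+1}& E^{(1)}_6& D^{(1)}_4
\end{array}
\]
A node $i$ of $\g$ corresponds to a set $O_i$ of pairwise non-adjacent nodes
of $\hat\g$ and carries a positive integer $\gamma_i$.
The linear map $\Psi:\varpi_i\mapsto\gamma_i\sum_{j\in O_i}\varpi_j$ sends
$\alpha_i$ to $\gamma_i\sum_{j\in O_i}\alpha_j$.
We have $\gamma_k=1$ unless $\g$ is untwisted and non-simply-laced with
$\alpha_k$ long, in which case $\gamma_k=2$ ($3$ for $G^{(1)}_2$).

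\begin{proposition}[\cite{NS}, {\cite[\S\S3--4]{PS}}]\label{pr:unfold}
There are injections
$\psi:B^{i,1}\to\bigotimes_{j\in O_i}(B^{j,1})^{\ot\gamma_i}$
such that, for $l\in I$ and $j\in O_l$,
\[
\wt\psi b=\Psi\wt b,\qquad
\veps_j(\psi b)=\gamma_l\veps_l(b),\qquad
\psi\,\et_l=\Bigl(\prod_{j'\in O_l}\et_{j'}^{\,\gamma_l}\Bigr)\psi,
\]
and likewise for $\vphi$ and $\ft$.
\end{proposition}

The map $\psi$ applies $\Psi$ to level-zero Lakshmibai-Seshadri paths.
We extend it factor by factor to products of the $B^{i,1}$, where the same
formulas hold by the tensor product rule.
By connectedness, $x\simeq x'$ if and only if $\psi x\simeq\psi x'$.
For simply-laced $\g$ we take $\hat\g=\g$, $\gamma_i=1$ and $\psi=\mathrm{id}$.

\section{Crystal isomorphism and the vacuum}\label{sec:4}

We first determine which elements commute with a top element.
The proof adapts the argument of \cite{AK} that produces extremal elements by
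maximizing the length of a weight.

\begin{lemma}\label{lem:comm}
Let $u$ be the top element of a product $B$, and let $b$ lie in a product
$B'$. Then $u\ot b\simeq b\ot u$ if and only if $\beta_i(b)=0$ for all $i$ in
the support of $u$.
\end{lemma}
\begin{proof}
Let $u'$ be the top element of $B'$.
For extremal $v\in B$ and any $b\in B'$ put $[v,b]=(\wt v,\wt b)$.
Then $[v,b]\le[u,u']$, and the stated condition on $b$ means $[u,b]=[u,u']$.
Call a set $X$ of such pairs $(v,b)$ \emph{closed} if the following hold for
all $(v,b)\in X$ and $i\in I$, where $h=\langle h_i,\wt v\rangle$.
\begin{enumerate}
\item If $h>0$ then $\veps_i(b)=0$, and if $h<0$ then $\vphi_i(b)=0$.
In both cases $(S_iv,S_ib)\in X$.
\item If $h=0$ then $(v,b')\in X$ for every $b'$ in the $i$-string of $b$.
\end{enumerate}

A non-empty closed set contains $(u,u')$.
Indeed, it is stable under $W$. Choose $(v,b)\in X$ with $|\wt b|$ maximal.
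If some $S_xb$ were interior to an $i$-string, case 2 would apply to
$(S_xv,S_xb)$ and an end of that string would have a longer weight.
So $b$ is extremal.
Acting by $W_0$ we may assume that $v=u$ and that
$\langle h_i,\wt b\rangle\ge0$ for the nodes $i\in I_0$ outside the support of
$u$. By case 1 the same inequality holds on the support.
Thus $\wt b$ is dominant and $b=u'$.

The moves in 1 and 2 preserve the number $[v,b]$.
They also preserve the truth or falsity of $v\ot b\simeq b\ot v$.
For in case 1, once the stated vanishing is known, $S_i$ acts factor by factor
on both sides, and in case 2 we have $\veps_i(v)=\vphi_i(v)=0$.

Let $X$ consist of the pairs with $[v,b]=[u,u']$ and
$v\ot b\not\simeq b\ot v$.
The vanishing in 1 follows from the maximality of $[v,b]$, so $X$ is closed.
It does not contain $(u,u')$, hence it is empty. This is the ``if'' part.

Next let $X$ consist of the pairs with $[v,b]<[u,u']$ and
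$v\ot b\simeq b\ot v$.
For such a pair $v^{\ot m}\ot b\simeq b\ot v^{\ot m}$ for all $m$.
If $h>0$ and $m$ is large, then
$\veps_i(b)\le\veps_i(b\ot v^{\ot m})=\veps_i(v^{\ot m}\ot b)=0$.
If $h<0$, then
$\vphi_i(b)\le\vphi_i(v^{\ot m}\ot b)=\vphi_i(b\ot v^{\ot m})=0$.
So $X$ is closed and therefore empty. This is the ``only if'' part.
\end{proof}

\begin{lemma}\label{lem:vac}
Let $U_1,U_2,\dots$ be top elements with a common support $S$.
Let an element $c_0$ run through them to the right,
$c_{t-1}\ot U_t\simeq b_t\ot c_t$, or to the left,
$U_t\ot c_{t-1}\simeq c_t\ot b_t$.
For large $t$ the element $c_t$ is constant, $b_t=U_t$, and $\beta_i(c_t)=0$
for $i\in S$.
\end{lemma}
\begin{proof}
The $c_t$ lie in a finite set, so $c_t=c_{t'}$ for some $t<t'$.
By additivity of $\beta$ the elements $b_{t+1},\dots,b_{t'}$ are top elements.
Thus $c_t$ commutes with a top element of support $S$.
Lemma \ref{lem:comm} gives $\beta_i(c_t)=0$ on $S$, and then shows that $c_t$
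passes all later $U$'s unchanged.
\end{proof}

\begin{lemma}\label{lem:disj}
Let $u\in C$ and $U\in B$ be top elements with disjoint supports.
If $c\in C$ and $b\in B$ satisfy $c\ot U\simeq b\ot u$, then $c=u$ and $b=U$.
\end{lemma}
\begin{proof}
Take a solution with $\beta=\beta(c)=\beta(b)$ nonzero and minimal.
For $i\in I_0$ the operator $\et_i$ acts on the first factors.
If $\et_ic\ne0$, minimality gives $\et_ic=u$ and $\et_ib=U$, which puts $i$ in
both supports.
So $c$ and $b$ are $I_0$-highest and have dominant weights.
Then $\langle h_i,\beta\rangle\le
\min(\langle h_i,\wt u\rangle,\langle h_i,\wt U\rangle)=0$ for all $i\in I_0$.
Hence $(\beta,\beta)\le0$, a contradiction.
\end{proof}

\begin{proposition}\label{pr:stop}
Consider a path $b\ot U_1\ot U_2\ot\cdots$, where $b$ is arbitrary and the
$U_t$ are top elements with a common support $S$.
Let $u$ be a top element whose support $S'$ is disjoint from $S$.
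After $u$ has been sent through the path finitely many times, the path
satisfies $\beta_i=0$ for all $i\in S'$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:vac} each passage yields a path of the same form and an
outgoing carrier $c$. It lowers the deficiency of the path by $\beta(c)$.
Hence $c=u$ from some passage on.
Choose a finite window outside which the path is vacuum at that time.
By Lemma \ref{lem:disj} every later carrier equals $u$ when it leaves the
window, so the path stays vacuum outside.
Now apply Lemma \ref{lem:vac} to the contents of the window, running to the
left through $\cdots\ot u\ot u$.
\end{proof}

\section{Shadows and their riggings}\label{sec:5}

In this section the algebra is simply-laced and all factors are of the form
$B^{i,1}$.
The elements of $B^{a,1}$ with deficiency in $\mathbb Z\alpha_a$ are $u_a$ and
$\ft_au_a$. We read them as an empty box and a ball, and so speak of
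monochrome words \emph{at the node $a$}.
Letters at distinct non-adjacent nodes $a,a'$ commute under $\simeq$, as one
sees by applying $\ft_a$ and $\ft_{a'}$ to
$u_a\ot u_{a'}\simeq u_{a'}\ot u_a$.
The next construction extends to all simply-laced types the one used for type
$A$ in \cite[\S2.7]{KOSTY}.

\begin{lemma}\label{lem:shadow}
For any element $x$ and node $a\in I_0$ there is a relation
\begin{equation}\label{eq:shadow}
U\ot x\ot u_a^{\ot L}\simeq\bw\ot x'
\end{equation}
in which $U$ is a top element without $a$ in its support, $\bw$ is a monochrome
word at $a$, and $x'$ has no factor $B^{a,1}$ and satisfies $\beta_a(x')=0$.
One can take $U$ supported on $\{i\ne a\mid\beta_i(x)>0\}$.
Up to appended empty boxes, $\bw$ depends only on $a$ and the $\simeq$-class
of $x$. Writing $\bw=\pi_a(x)$, we have
\[
\veps_a(\pi_a(x))=\veps_a(x),\qquad \pi_a(u_a\ot x)=u_a\ot\pi_a(x),\qquad
\pi_a(u_i\ot x)=\pi_a(x)\quad(i\ne a).
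\]
\end{lemma}
We call $\pi_a(x)$ the \emph{shadow} of $x$ at $a$.
If $\veps_a(x)=0$ it is highest and has a rigged partition.
\begin{proof}
Write $x\simeq x_2\ot x_1$, where $x_1$ collects the factors $B^{a,1}$.
Send $x_2$ through the path $x_1\ot u_a\ot u_a\ot\cdots$.
Then repeatedly send a top element with support
$\{i\ne a\mid\beta_i(x)>0\}$.
By Proposition \ref{pr:stop} the path becomes monochrome, and by Lemma
\ref{lem:vac} all the carriers leave with $\beta_a=0$. This gives
\eqref{eq:shadow}.

By Lemma \ref{lem:comm}, further factors $u_i$ $(i\ne a)$ on the left pass
through $\bw$ unchanged, and further factors $u_a$ on the right pass through
$x'$ unchanged.
Two relations \eqref{eq:shadow} can thus be given the same left side, and
cancellation proves uniqueness.
The first formula follows by taking $\veps_a$ of \eqref{eq:shadow}, and the
other two by tensoring \eqref{eq:shadow} with $u_a$ or $u_i$ on the left.
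\end{proof}

\begin{lemma}\label{lem:scale}
Repeating each letter of a highest monochrome word $\gamma$ times multiplies
all lengths and riggings by $\gamma$.
\end{lemma}
\begin{proof}
Assume this for the first $t$ letters. The vacancy numbers of the rows are
then also multiplied by $\gamma$. An empty box changes no row.
If the next letter is a ball, its first copy selects the row corresponding to
the one selected in the original word.
Each longer row is longer by at least $\gamma$, and its vacancy number exceeds
its rigging by at least $\gamma$. Each copy lowers this excess by one.
Hence all $\gamma$ copies lengthen the same row, which ends up singular.
\end{proof}

We quote one more property of rigged configurations
(\cite[Lemma 8.5]{KSS}; for the formulation with paths see \cite{KOSTY,Sa}).
\begin{itemize}
\item[(R2)] In type $A^{(1)}_2$, a highest weight element of a product of
copies of $B^{1,1}$ and $B^{2,1}$ has two rigged partitions, of shapes
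$\lambda^{(1)}$ and $\lambda^{(2)}$, and they are invariant under $\simeq$.
If every factor is some $u_a$ or $\ft_au_a$, they are computed by the rule of
section \ref{sec:2}. A ball $\ft_au_a$ acts on the $a$th partition, whose
vacancy numbers are $t_a-2Q_j(\lambda^{(a)})+Q_j(\lambda^{(3-a)})$. Here $t_a$
counts the factors $B^{a,1}$ read so far.
\end{itemize}

\begin{lemma}\label{lem:shift}
Let $q$ be a highest monochrome word of content $\mu$ at a node $l\ne a$, and
let $\beta_l(x)=\veps_a(x)=0$.
If $l$ is adjacent to $a$, the rows of $\pi_a(q\ot x)$ are $(j,r+Q_j(\mu))$,
where $(j,r)$ runs over the rows of $\pi_a(x)$.
Otherwise $\pi_a(q\ot x)=\pi_a(x)$.
\end{lemma}
\begin{proof}
Take \eqref{eq:shadow} with $l$ outside the support of $U$.
Then $U$ commutes with $q$, so
$U\ot q\ot x\ot u_a^{\ot L}\simeq q\ot\bw\ot x'$.
In the non-adjacent case $q\ot\bw\simeq\bw\ot q$ and we are done.
In the adjacent case Lemma \ref{lem:shadow} for $q\ot\bw$ gives
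\begin{equation}\label{eq:A2}
u_l^{\ot N}\ot q\ot\bw\ot u_a^{\ot L'}\simeq\bz\ot q',
\end{equation}
with $\bz$ monochrome at $a$ and $\beta_a(q')=0$.
The total deficiency is supported on $\{l,a\}$, so $q'$ is monochrome at $l$.
Since $x'$ commutes with $u_a$, the two relations show that
$\pi_a(q\ot x)=\bz$.

A fundamental weight of $sl_3$ has no dominant weight below it.
So the elements of $B^{l,1}$ and $B^{a,1}$ with deficiency supported on
$\{l,a\}$ form the two fundamental $sl_3$ crystals.
Their tensor product is multiplicity free, hence $\simeq$ restricts to the
isomorphism of type $A^{(1)}_2$, and (R2) applies to \eqref{eq:A2}.

Compute the rigged partition at $a$ on both sides.
On the right it is that of $\bz$, because the letters of $q'$ change none of
its rows.
On the left, while $\bw$ is being read, every vacancy number at $a$ exceeds
the one for $\bw$ alone by $Q_j(\mu)$.
By induction the same rows are singular at each step and the riggings exceed
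those of $\bw$ by $Q_j(\mu)$.
\end{proof}

\begin{lemma}\label{lem:peel}
Let $K\subset I_0$ and $K'=I_0\setminus K$.
Let $z$ lie in a product of $m_a\ge0$ copies of $B^{a,1}$ for each
$a\in\partial K$, with $\beta_l(z)=0$ for $l\in K$.
Suppose $z\ot x$ is $K'$-highest. Then the following are equivalent.
\begin{enumerate}
\item $z$ is the top element and $x$ is $K'$-highest.
\item For each $a\in\partial K$, all riggings of $\pi_a(z\ot x)$ are at least
$m_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first implies the second by Lemma \ref{lem:shadow} and (R1).
For the converse we use induction on the number of factors of $z$.
Let $c\in B^{a,1}$ be the first factor, put $\beta=\beta(c)$, and normalize
$(\alpha_i,\alpha_i)=2$.
As $c$ is $K'$-highest and $\beta$ is supported on $K'$, we have
$(\beta,\varpi_a-\beta)\ge0$, that is, $(\beta,\beta)\le\beta_a(c)$.
Choose $l\in K$ adjacent to $a$.
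The root lattice is even and positive definite, so
\[
2\le(\beta+\alpha_l,\beta+\alpha_l)\le(\beta,\beta)+2-2\beta_a(c).
\]
The two inequalities force $\beta=0$. Thus $z\ot x=u_a\ot x_1$.

Now $\pi_a(z\ot x)=u_a\ot\pi_a(x_1)$ has positive riggings.
By (R1), $\pi_a(x_1)$ is highest and its riggings are smaller by one.
In particular $\veps_a(x_1)=0$.
The other $\veps_i$ and the other shadows of $x_1$ are those of $z\ot x$.
So the induction hypothesis applies to $x_1$.
\end{proof}

\section{Main theorem for the basic case}\label{sec:6}

We return to a general $\g$.
A \emph{state} is a doubly infinite sequence of elements of $B^{k,1}$, almost
all equal to the empty box $u_k$.
We represent it by a finite window with sufficiently long empty margins.
Its \emph{number of balls} is $\beta_k(p)$.
By Lemmas \ref{lem:vac} and \ref{lem:supp}, the time evolution $T_\ell$ is well
defined by
\[
u^{k,\ell}\ot p\simeq T_\ell(p)\ot u^{k,\ell}.
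\]

\begin{definition}
Write $2\varpi_k-\alpha_k=\sum_{a\in\partial k}\kappa_a\varpi_a$ and put
$D=\bigotimes_{a\in\partial k}(B^{a,1})^{\ot\kappa_a}$.
The set of \emph{colours} is $\C=\{c\in D\mid\beta_k(c)=0\}$.
The two \emph{decoding carriers} are the top element $d_+$ of $D$ and
$d_-=S_{w_J}d_+$, where $w_J$ is the longest element of the Weyl group $W_J$
of $J$.
\end{definition}

A colour passes empty boxes unchanged by Lemma \ref{lem:comm}.
If it runs through a state, in either direction, it leaves as a colour by Lemma
\ref{lem:vac}, and the number of balls is preserved.

A state $q$ is \emph{monochrome} if $\beta(q)$ is a multiple of $\alpha_k$.
By (C3) such states are those of the Takahashi-Satsuma system.
On them $T_\ell$ is the usual evolution with a carrier of capacity $\ell$,
since a tensor product of two irreducible $sl_2$ crystals is multiplicity free.
Put $q_+=q$ and $q_-=S_{w_J}q$.
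Every box of $q$ is $J$-highest, so $q_-$ is obtained box by box: it is $q$
with all its balls painted in the lowest colour.
Note that $T_\ell(q_\pm)=(T_\ell q)_\pm$ and
$d_\pm\ot q_\pm\simeq q_\pm\ot d_\pm$.
For the sign $+$ the latter is Lemma \ref{lem:comm}, and applying $S_{w_J}$
gives it for the sign $-$.

\begin{definition}\label{def:adm}
For a node $a\in\partial O_k$ of $\hat\g$, let $\nu_a$ be the number of its
neighbours in $O_k$.
For $y\in\C^{\ot M}$ let $y^+$ be the $J$-highest element of its $J$-component.
Given $\mu\vdash M$, we call $y$ \emph{$\mu$-admissible} if
\begin{equation}\label{eq:adm}
r\ \ge\ \nu_a\sum_i\max(\gamma_k\mu_i-j,0)
\end{equation}
for every $a\in\partial O_k$ and every row $(j,r)$ of $\pi_a(\psi y^+)$.
For simply-laced $\g$ we have $\nu_a=\gamma_k=1$.
\end{definition}

We treat $J$-highest states first.

\begin{proposition}\label{pr:high}
\begin{enumerate}
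\item If $p$ is a $J$-highest state with $M$ balls, then
\begin{equation}\label{eq:high}
d_+^{\ot M}\ot p\simeq q\ot y
\end{equation}
with $q$ monochrome and $y\in\C^{\ot M}$ $J$-highest.
\item Let $q$ be monochrome with $M$ balls and let $y\in\C^{\ot M}$ be
$J$-highest. There is a $J$-highest state $p$ satisfying \eqref{eq:high} if
and only if $y$ is $\mu(q)$-admissible.
\end{enumerate}
\end{proposition}
\begin{proof}
Below $a$ runs over $\partial O_k$.
The element $\psi d_+$ has weight
$\gamma_k\sum_{l\in O_k}(2\varpi_l-\alpha_l)$, so it has $m_a=\gamma_k\nu_a$
factors $B^{a,1}$.
Lemma \ref{lem:peel} for $\hat\g$ and $K=O_k$ gives the following.
\begin{itemize}
\item[$(*)$] Let $z\in\C^{\ot N}$ and let $z\ot x$ be $J$-highest.
Then $z=d_+^{\ot N}$ and $x$ is $J$-highest if and only if, for every $a$, all
riggings of $\pi_a(\psi(z\ot x))$ are at least $Nm_a$.
\end{itemize}
Let $q$ be monochrome of content $\mu\vdash M$, cut so that $\veps_k(q)=0$.
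The map $\psi$ sends $u_k$ to $\bigotimes_{l\in O_k}u_l^{\ot\gamma_k}$ and
$\ft_ku_k$ to $\bigotimes_{l\in O_k}(\ft_lu_l)^{\ot\gamma_k}$.
Hence $\psi q\simeq\bigotimes_{l\in O_k}q_l$, where $q_l$ is the word $q$
written at the node $l$ with each letter repeated $\gamma_k$ times.
It has content $\gamma_k\mu$ by Lemma \ref{lem:scale}.
Applying Lemma \ref{lem:shift} to each $q_l$ in turn, we obtain the following.
\begin{itemize}
\item[$(**)$] If $y\in\C^{\ot N}$ is $J$-highest, the rows of
$\pi_a(\psi(q\ot y))$ are $(j,\,r+\nu_aQ_j(\gamma_k\mu))$, where $(j,r)$ runs
over the rows of $\pi_a(\psi y)$.
\end{itemize}

1. By Proposition \ref{pr:stop} and Lemma \ref{lem:supp} with
$Z=J\setminus\partial k$, there is an $N\ge M$ such that
$d_+^{\ot N}\ot p\simeq q\ot y'$ with $q$ monochrome and $y'\in\C^{\ot N}$.
For $i\in J\setminus\partial k$ we have $\veps_i(y')=\veps_i(q\ot y')=0$.
Increasing $N$ puts copies of $d_+$ in front of $y'$, so we may assume that
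$y'$ is $J$-highest.

By $(*)$, the riggings of $\pi_a(\psi(q\ot y'))$ are at least $Nm_a$.
Since $\nu_aQ_j(\gamma_k\mu)\le Mm_a$, statement $(**)$ shows that those of
$\pi_a(\psi y')$ are at least $(N-M)m_a$.
By $(*)$ again, $y'=d_+^{\ot(N-M)}\ot y$ with $y$ $J$-highest.
Moving $d_+^{\ot(N-M)}$ through $q$ and cancelling it gives \eqref{eq:high}.

2. Running $y$ to the left through $q$ gives $q\ot y\simeq z\ot p$ with
$z\in\C^{\ot M}$ and a state $p$. This element is $J$-highest.
We must decide whether $z=d_+^{\ot M}$ and $p$ is $J$-highest.
By $(*)$ and $(**)$ this holds exactly when
$r+\nu_aQ_j(\gamma_k\mu)\ge Mm_a$ for all rows of all the $\pi_a(\psi y)$.
This is \eqref{eq:adm}.
\end{proof}

For simply-laced $\g$, let $w$ be the shortest element of $W_J$ with
$S_wd_-=d_+$. Let $\sigma$ be the permutation $S_w$ of $\C$, applied to words
letter by letter.

\begin{theorem}\label{th:main}
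Fix a sign $\pm$.
\begin{enumerate}
\item For every state $p$ with $M$ balls there are a monochrome state $q$ with
$M$ balls and a word $y\in\C^{\ot M}$ such that
\[
d_\pm^{\ot M}\ot p\simeq q_\pm\ot y .
\]
We write $p=q\oplus y$; the pair $(q,y)$ determines $p$.
For every $M\ge1$ there are states with $M$ balls for which fewer than $M$
carriers do not suffice.
\item If $p=q\oplus y$, then $T_\ell(p)=T_\ell(q)\oplus y$ for every $\ell$.
\item For $d_-$, a monochrome state $q$ with $M$ balls and a word
$y\in\C^{\ot M}$ come from a state if and only if $y$ is $\mu(q)$-admissible.
Moreover $\et_j$ and $\ft_j$ $(j\in J)$ act on $q\oplus y$ by acting on $y$.
\item For $d_+$ and simply-laced $\g$, they come from a state if and only if
$\sigma^{-1}y$ is $\mu(q)$-admissible.
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with $d_-$. Let $q$ be monochrome with $M$ balls.
The elements $q$ and $d_+^{\ot M}$ are $J$-highest, and both have weight
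$-M\alpha_k$ on $J$. Their $J$-components are therefore isomorphic, with lowest
elements $q_-$ and $d_-^{\ot M}$.
So one sequence $E$ of operators $\et_j$ $(j\in J)$ takes $q_-$ to $q$ and
$d_-^{\ot M}$ to $d_+^{\ot M}$.
If $p^+$ and $y^+$ are $J$-highest, $E$ acts on the first factors of
$d_-^{\ot M}\ot p^+$ and $q_-\ot y^+$. Hence
\begin{equation}\label{eq:flip}
d_-^{\ot M}\ot p^+\simeq q_-\ot y^+
\quad\Longleftrightarrow\quad
d_+^{\ot M}\ot p^+\simeq q\ot y^+ .
\end{equation}

For $j\in J$ we have $\vphi_j(d_-^{\ot M})=\vphi_j(q_-)=0$ and
$\veps_j(d_-^{\ot M})=\veps_j(q_-)$.
Consequently, if $d_-^{\ot M}\ot p\simeq q_-\ot y$, then $p$ and $y$ have the
same $\veps_j$ and $\vphi_j$, and the relation persists when $\et_j$ or $\ft_j$
is applied to both $p$ and $y$.
Now take any $p$, apply Proposition \ref{pr:high}(1) and \eqref{eq:flip} to the
$J$-highest element of its $J$-component, and lower back to $p$.
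This gives the relation in 1.
It also shows that $(q,y)$ comes from a state if and only if $(q,y^+)$ comes
from a $J$-highest one. So 3 follows from \eqref{eq:flip} and Proposition
\ref{pr:high}(2).

The relation in 1 for $d_+$, and assertion 4, are deduced from the case of
$d_-$ in Appendix \ref{app:b}.

For either sign $(q,y)$ determines $p$, because $\simeq$ is a bijection.
To see that $M$ is optimal, decode $p=q_\mp$ for any monochrome $q$ with $M$
balls. Since $\beta(q_\pm)=M(2\varpi_k-\wt d_\pm)$, the word has weight
$M\wt d_\mp$, so it is $d_\mp^{\ot M}$.
If $M-1$ carriers were enough, the last one would leave as $d_\pm\ne d_\mp$.

Finally, $u^{k,\ell}$ commutes with every colour by Lemma \ref{lem:comm}.
Sending it through both sides of the relation in 1 gives
\[
d_\pm^{\ot M}\ot T_\ell(p)\ot u^{k,\ell}\simeq
(T_\ell q)_\pm\ot y\ot u^{k,\ell},
\]
and cancellation proves 2.
\end{proof}

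\begin{coro}\label{cor:dom}
Suppose $\gamma_k=1$. Each $y\in\C^{\ot M}$ determines a partition
$\tau(y)\vdash M$ such that $y$ is $\mu$-admissible if and only if
$\mu\le\tau(y)$ in the dominance order.
\end{coro}
\begin{proof}
The inequalities \eqref{eq:adm} read $Q_j(\mu)\ge M-r/\nu_a$, and $\mu=(1^M)$
satisfies them.
The pointwise minimum of the functions $j\mapsto Q_j(\mu)$ over all solutions
is concave, so it equals $Q_j(\tau)$ for a partition $\tau\vdash M$, which is
again a solution.
It remains to recall that $\mu\le\tau$ means $Q_j(\mu)\ge Q_j(\tau)$ for all
$j$.
\end{proof}

\begin{example}\label{ex:A}
Let $\g=A^{(1)}_{n-1}$ and $k=1$. Then $D=B^{2,1}$ and $\simeq$ is the rule
\eqref{eq:rule}.
The colours are the columns $(1,c)$, with $d_+=(1,2)$ and $d_-=(1,n)$, and
$\sigma$ is the cycle $2\to3\to\cdots\to n\to2$.
The columns $(1,a,b)\in B^{3,1}$ act on the colours by \eqref{eq:rule} again,
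the relevant tensor product being multiplicity free.
So $\pi_2(y^+)$ is the monochrome reduction of $y^+$, and we obtain Theorem
\ref{th:A}.
\end{example}

\begin{remark}
Admissibility depends on $q$ only through the conserved partition $\mu(q)$.
Hence, with $d_-$, the formula $T_\ell(q\oplus y)=T_\ell(q)\oplus y$ defines
commuting invertible time evolutions for all $\ell$ in every type, with no
assumption on the existence of $B^{k,\ell}$.
\end{remark}

\section{Generalization to the inhomogeneous case}\label{sec:7}

Now let the box at position $x\in\mathbb Z$ be $B^{k,s_x}$, with arbitrary
capacities $s_x$.
All boxes have support $\{k\}$, so the definitions of section \ref{sec:6} carry
over.
Let $p$ be the contents of a finite window and $U$ the top element of that
window. By Lemmas \ref{lem:vac} and \ref{lem:supp}, for large $L$ we have
\[
u_k^{\ot L}\ot p\simeq U\ot p^\flat,\qquad p^\flat\in(B^{k,1})^{\ot L}.
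\]
The map $p\mapsto p^\flat$ preserves the deficiency and commutes with $\et_j$
and $\ft_j$ for $j\in J$.
The soliton content of a monochrome state $q$ is $\mu(q^\flat)$. This is the
usual one, as the shape of a rigged partition is unchanged by $\simeq$ and by
adding empty boxes \cite{KSS,KOSTY}.

\begin{theorem}
Theorem \ref{th:main} holds for arbitrary box capacities.
\end{theorem}
\begin{proof}
Words of colours commute with $u_k$ and with $U$. So for $z,y\in\C^{\ot M}$,
and with one $L$ for both $p$ and $p'$, cancellation shows that
\begin{equation}\label{eq:flat}
z\ot p\simeq p'\ot y\quad\Longrightarrow\quad
z\ot p^\flat\simeq p'^{\,\flat}\ot y .
\end{equation}
The right side remains true when empty boxes are added to the windows, so it
is a relation between basic states.

Given $p$ with $M$ balls, take $z=d_\pm^{\ot M}$.
By Theorem \ref{th:main}, $p'^{\,\flat}$ is a monochrome state painted in the
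colour $d_\pm$, and hence so is $p'$.
Given instead a pair $(q,y)$, take $p'=q_\pm$ and define $z$ and $p$ by running
$y$ to the left. The pair comes from a state if and only if
$z=d_\pm^{\ot M}$. By \eqref{eq:flat} the basic pair $(q^\flat,y)$ yields the
same $z$, so the criteria in 3 and 4 are unchanged.
The proofs of the remaining assertions did not use the capacities.
\end{proof}

\appendix
\section{An example of the admissibility test}\label{app:a}

Consider the following state from \cite{Ta} and its monochrome reduction, with
dots for empty boxes.
\begin{verbatim}
       55432.....542....2......
       ....22222......222.2....
\end{verbatim}
Here $n=5$, $M=9$ and $\mu=(5,3,1)$. Nine carriers give $y=255432542$.
Renaming the letters gives $433214324$, whose highest weight word is
$111112223$.
One carrier reduces this to $1111122212$, so $\mathcal R(y)$ has the rows
$(3,2)$ and $(1,6)$.
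By Theorem \ref{th:A}, the word $y$ accompanies exactly the monochrome states
with nine balls whose content satisfies
\[
\sum_i\max(\mu_i-3,0)\le2,\qquad\sum_i\max(\mu_i-1,0)\le6 .
\]
Both are equalities for $(5,3,1)$, and $\tau=(5,3,1)$ in Corollary
\ref{cor:dom}. For instance, $y$ never occurs with two solitons of amplitudes
$5$ and $4$.

\section{Proof of Theorem \ref{th:main} (Continued)}\label{app:b}

We convert $d_-$ into $d_+$ by an element of the affine Weyl group.
The use of Weyl group operators on states with long margins goes back to
\cite{HKT2}.

Suppose first that $\g$ is simply-laced, and put $\eta=w_J\alpha_k$.
Then $\wt d_-=2\varpi_k-\eta$ and $\beta(q_-)=M\eta$, and $w$ is the shortest
element of $W_J$ with $w\eta=\alpha_k$.
The root $\eta$ is $J$-dominant and $\alpha_k$ is $J$-antidominant.
So a positive root $\rho$ of $J$ has $(\rho,\eta)\in\{0,1\}$, and $w\rho<0$
exactly when $(\rho,\eta)=1$.
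By the computation in Lemma \ref{lem:peel}, each factor of a colour lies in the
$J$-component of $u_a$. These components are minuscule and belong to different
connected components of $J$. Hence a colour is determined by its weight.

Let $t\in W$ be the translation that acts on real roots by
$\rho\mapsto\rho+(\rho,\eta)\delta$, and put $g=wt$.
The formula $g(\rho+m\delta)=w\rho+(m+(\rho,\eta))\delta$ shows that $g$ keeps
positive every positive root $\rho+m\delta$ with $\rho$ a root of $J$.
Choose a reduced expression $g=s_{i_N}\cdots s_{i_1}$ and put
$g_l=s_{i_l}\cdots s_{i_1}$.
The roots $g_{l-1}^{-1}\alpha_{i_l}$ are the positive roots that $g$ makes
negative. None of them is of the above form, so
\[
\langle h_{i_l},g_{l-1}\varpi_k\rangle\ne0\qquad(1\le l\le N).
\]

Fix $l$, write $i=i_l$, and suppose this number is positive.
A colour $c$ maximizes $(\varpi_k,\wt c)$ in $D$, so
$\veps_i(S_{g_{l-1}}c)=0$.
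A path with long margins filled by $S_{g_{l-1}}u_k$ also has $\veps_i=0$, thanks
to its left margin. The operator $S_i$ changes the boxes of the margins into
$S_{g_l}u_k$, apart from a number of boxes next to the middle part that does not
depend on the length of the margins.
If the number is negative, the same holds with $\vphi_i$ and the right margin.

By induction on $l$, $S_g$ is a well-defined map on states. It is bijective, as
the argument also applies to the reversed expression.
It acts factor by factor on a tensor product of a state and colours.
On weights it acts as $w$, which fixes $\varpi_k$. So it preserves the number of
balls and acts on colours as $\sigma$. Therefore
\begin{equation}\label{eq:twist}
d_-^{\ot M}\ot p\simeq q_-\ot y
\quad\Longleftrightarrow\quad
d_+^{\ot M}\ot S_gp\simeq S_gq_-\ot\sigma y .
\end{equation}
The state $S_gq_-$ has deficiency $M\alpha_k$, so it is monochrome.
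This proves the relation in 1 for $d_+$.

Assertion 4 follows from \eqref{eq:twist} and assertion 3 once we know that
$q\mapsto S_gq_-$ is a bijection of monochrome states preserving $\mu$.
As $S_wq_-=q$, this map is $S_{wtw^{-1}}$, and $wtw^{-1}$ is the product of the
reflections in $\alpha_k$ and $\delta-\alpha_k$, in some order.
Choose $v\in W_0$ such that $v\alpha_k$ is the highest root. The second
reflection is then $v^{-1}s_0v$.

The two letters $u_k$ and $\ft_ku_k$ are extremal, of weights $\varpi_k$ and
$s_k\varpi_k$. Both weights pair nonnegatively with every positive root of
$\g_0$ other than $\alpha_k$, and $v\alpha_k>0$.
Following a reduced expression of $v$, we see that $S_v$ acts letter by letter
on monochrome words.
The images of an empty box and of a ball have $(\veps_0,\vphi_0)=(1,0)$ and
$(0,1)$ respectively.
Thus $S_{v^{-1}s_0v}$ acts as $\chi S_k\chi$, where $\chi$ exchanges balls and
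empty boxes.

On a monochrome state this operator pairs each ball with an empty box to its
right by the parenthesis rule and fills the unpaired boxes.
The Takahashi-Satsuma evolution $T_\infty$ exchanges the members of the same
pairs, so $\chi S_k\chi=\chi T_\infty$.
It follows that $S_k\cdot\chi S_k\chi=(S_k\chi)^2=T_\infty^2$.
Hence $q\mapsto S_gq_-$ is $T_\infty^2$ or its inverse, and it preserves $\mu$.

It remains to prove the relation in 1 for $d_+$ when $\g$ is not simply-laced.
Let $O_k=\{k_1,\dots,k_m\}$. Then
\[
\psi p\simeq p_1\ot\cdots\ot p_m,\qquad
\psi(d_+^{\ot M})\simeq V_m\ot\cdots\ot V_1,
\]
where $p_l$ collects the boxes $B^{k_l,1}$ and $V_l$ consists of $\gamma_kM$
copies of the carrier $d_+$ of $\hat\g$ for the node $k_l$.
Suppose that the first $l-1$ blocks are monochrome after $V_1,\dots,V_{l-1}$
have passed.
The support of $V_l$ is disjoint from $O_k$, so $V_l$ passes these blocks
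unchanged by Lemma \ref{lem:comm}.
The $l$th block, extended by empty boxes, is a state with at most $\gamma_kM$
balls, because the total value of $\beta_{k_l}$ is $\gamma_kM$.
By the simply-laced case, $V_l$ makes it monochrome.
In the end the deficiency of the boxes is supported on $O_k$.
By Proposition \ref{pr:unfold}, the corresponding state for $\g$ is monochrome.
\qed

\end{document}
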